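# Logarithmic-Time Dynamical Quantum Phase Transitions in the Extended Agassi Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$j$ Loschmidt dynamics of the extended Agassi model after quenches out of its symmetric phase. For every such quench, we prove that the amplitude is Gaussian, with vanishing relative error, almost up to the time $\ln j/\kappa$, where $\kappa$ is the largest instability rate. The intensive return rate therefore vanishes and cannot carry the recently proposed exponents $2/3$, $1/3$ and $3/2$. Transitions do occur on a logarithmic scale. For monopole strength $\chi>1$, same-level pairing $\Sigma<1$ and any cross-level pairing $\Lambda$, we prove that $-\ln\mathcal L(\tau\ln j/\kappa)/\ln j$ converges to the sawtooth $\tau-\lfloor\tau\rfloor$. For $\Sigma\le1$ we resolve the first jump into a first-order kink with exponent $\alpha=1$. Its critical time, its finite-size scaling function, and the angle and spacing of its Fisher zeros are obtained in closed form.

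## I. Introduction

Algebraic models make collective many-body dynamics tractable. The Lipkin–Meshkov–Glick model [1], for example, is a standard setting for dynamical quantum phase transitions (DQPTs). These are singularities of the Loschmidt return rate, produced when Fisher zeros reach the real-time axis [2–4].

The Agassi model [5] adds pairing to the Lipkin interaction, and its extension [6] adds cross-level pairing. Palai, Kumar, Singh and Mishra [7] studied quenches out of its symmetric phase by exact diagonalization for $j\le300$. They found cusps in the return rate and fitted the exponents $\alpha_\chi\simeq2/3$, $\alpha_\Lambda\simeq1/3$ and $\alpha_\Sigma\simeq3/2$. They left open whether these values are asymptotic.

The initial state of these quenches sits at a classical fixed point, and quantum motion near unstable fixed points has a long history. In one degree of freedom, Colin de Verdière and Parisse found the singular quantization rule [8]. Revivals at logarithmic times were established by Paul [9] and Lablée [10], and were studied in a many-body setting by Hummel *et al.* [11]. Bony *et al.* quantized homoclinic trapped sets of open systems [12]. Coherent states have been propagated to the Ehrenfest time at hyperbolic orbits [13] and near normally hyperbolic sets [14]. For the Rabi model, Nader *et al.* observed numerically a linear growth of $-\ln\mathcal L$ and a logarithmic drift of the zeros with size [15]. A DQPT, however, is decided *between* revivals, where the amplitude falls to about $j^{-1/2}$. To our knowledge, no earlier work determines the rate function or the zeros there.

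In this work we control the amplitude to $O(j^{-1+\varepsilon})$ through any fixed number of revivals, with the pairing degree of freedom included. This gives the rate function, critical time, exponent and Fisher zeros of the transition. The tools are adapted from known ones: boson mappings [16], the normal form at a hyperbolic point as used in [13], and superpositions of coherent states along an orbit [17].

Section II defines the model. Section III treats all quenches before the first return, Sec. IV derives the sawtooth law, and Sec. V gives the exponent and the zeros. Section VI concludes. The longer proofs are in Appendices A–D.

## II. Modeling and Framework

### A. Hamiltonian and quench protocols

Fermions $d_{\sigma,m}$ occupy two levels $\sigma=\pm1$, with $m=\pm1,\dots,\pm j$. The operators

$$J^+=\sum_m d^\dagger_{1,m}d_{-1,m},\qquad A_\sigma^\dagger=\sum_{m>0}d^\dagger_{\sigma,m}d^\dagger_{\sigma,-m},\qquad A_0^\dagger=[J^+,A_{-1}^\dagger]$$

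and their adjoints generate $\mathfrak{so}(5)$, with $2J^0=[J^+,J^-]$. Let $\Omega$ be the filled lower level. We work at half filling, $N=2j$, in the seniority-zero representation generated from $\Omega$. Put $n=J^0+j$ and $A=A_1+A_{-1}$. Up to a constant, the Hamiltonian of Ref. [7] at unit level splitting is

$$H=n+\tfrac32-\frac{\tfrac\chi2\left[(J^+)^2+(J^-)^2\right]+\Sigma A^\dagger A+2\Lambda A_0^\dagger A_0}{2j-1}.\tag{1}$$

The initial state $\psi_j$ is the ground state for couplings $\Sigma_i,\chi_i,\Lambda_i\in[0,1)$, which is the whole symmetric phase. The final couplings are $\Sigma,\chi,\Lambda\ge0$. Define

$$g_j(t)=\langle\psi_j,e^{-itH}\psi_j\rangle,\qquad \mathcal L_j=|g_j|^2,\qquad \lambda_j=-(2j)^{-1}\ln\mathcal L_j .$$

Reference [7] starts from $(\Sigma_i,\chi_i,\Lambda_i)=(0.5,0.5,0)$. Its $\chi$ quench ends at $(0.5,\chi,0)$ and its $\Lambda$ quench at $(2,1.5,\Lambda)$. Its $\Sigma$ quench ends at $(\Sigma,1.5,0.5)$, and the exponent $3/2$ is extracted at $\Sigma=1$.

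### B. Fluctuations about the symmetric state

Near $\Omega$ one has $J^+\approx\sqrt{2j}\,b^\dagger$, $A_1^\dagger\approx\sqrt j\,p^\dagger$ and $A_{-1}\approx\sqrt j\,q^\dagger$, for bosons with $p^\dagger p=q^\dagger q$. With $b=(x+iy)/\sqrt2$, Eq. (1) reduces to $h=h_b+h_\perp$, where

$$h_b=\tfrac12\left[(1-\chi)x^2+(1+\chi)y^2\right],\qquad h_\perp=p^\dagger p+q^\dagger q+1-\tfrac\Sigma2(p^\dagger+q)(p+q^\dagger).$$

The pairing part $h_\perp$ consists of two oscillators of the form $\frac12[(1-\Sigma)x^2+y^2]$. The frequencies are $\omega_\chi=\sqrt{1-\chi^2}$ and $\omega_\Sigma=\sqrt{1-\Sigma}$, and the instability rates are $\kappa_a=|\mathrm{Im}\,\omega_a|$.

Let $\psi=\psi_b\otimes\psi_\perp$ be the Gaussian ground state at the initial couplings. For one oscillator $h_1$, the standard Gaussian amplitude is $[\cos\omega t+2i\langle h_1\rangle\sin(\omega t)/\omega]^{-1/2}$. Hence

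$$g_\infty(t)=\langle\psi,e^{-ith}\psi\rangle=\Big[\cos\omega_\chi t+im_\chi\frac{\sin\omega_\chi t}{\omega_\chi}\Big]^{-1/2}\Big[\cos\omega_\Sigma t+im_\Sigma\frac{\sin\omega_\Sigma t}{\omega_\Sigma}\Big]^{-1},\tag{2}$$

with

$$m_\chi=\frac{1-\chi\chi_i}{\sqrt{1-\chi_i^2}},\qquad m_\Sigma=\frac{2-\Sigma-\Sigma_i}{2\sqrt{1-\Sigma_i}}.$$

## III. Loschmidt Dynamics Before the First Return

**Theorem 1.** *Take any final couplings and any $\varepsilon>0$, and put $\kappa_*=\max(\kappa_\chi,\kappa_\Sigma)$. There is $a>0$ such that*

$$g_j(t)=g_\infty(t)\left[1+O(j^{-1/5})\right]$$

*uniformly for $0\le\mathrm{Re}\,t\le(1-\varepsilon)\ln j/\kappa_*$ and $|\mathrm{Im}\,t|\le a$. If $\kappa_*=0$, this holds up to any fixed multiple of $\ln j$.*

The proof is in Appendix B. The error is relative, and the window is twice as long as the time the state needs to reach macroscopic size.

For large $j$ the strip contains no Fisher zero. At fixed time $\lambda_j(t)=O(1/j)$, so **the thermodynamic return rate vanishes identically in all three protocols of Ref. [7]**. The limiting amplitude does not depend on $\Lambda$ at all. Since $-\ln\mathcal L_j\approx(\kappa_\chi+2\kappa_\Sigma)t$, the natural normalization at logarithmic times is $\ln j$.

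## IV. Loschmidt Dynamics Across Repeated Returns

From now on $\chi>1$, $\Sigma\le1$, $\Lambda$ is arbitrary, and $\kappa=\sqrt{\chi^2-1}$.

### A. Scattering expansion

Define $\phi\in(0,\pi/4)$ by $\cos2\phi=1/\chi$, and set

$$u=\frac{y\cos\phi+x\sin\phi}{\sqrt{\sin2\phi}},\qquad v=\frac{y\cos\phi-x\sin\phi}{\sqrt{\sin2\phi}}.$$

Then $[u,v]=i$ and $h_b=\frac\kappa2(uv+vu)$. The evolution dilates the $u$-wave function $\Phi(u)$ and contracts the $v$-wave function $\tilde\Phi(v)$. Both take values in the pairing Fock space.

In the full model, a packet leaving along $u$ follows a homoclinic orbit and comes back along $v$. The relevant scales are

$$\mu=8j\kappa^3/\chi^2,\qquad T=\kappa^{-1}\ln\mu .$$

For even $\Phi$ and $s\in\mathbb R$, define

$$\begin{aligned}(\mathcal T_+\Phi)(s)&=\sqrt{\kappa u}\;e^{ish_\perp}\Phi(u),&u&=\sqrt\mu\,e^{\kappa s},\\ (\mathcal T_-\Phi)(s)&=\sqrt{\kappa v}\;e^{ish_\perp}\tilde\Phi(v),&v&=\sqrt\mu\,e^{-\kappa s}.\end{aligned}$$

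The maps $\sqrt2\,\mathcal T_\pm$ are unitary and turn $e^{-ith}$ into translation by $t$. One passage around the orbit is described by

$$S=e^{i\theta_j}\,\mathcal T_-^{-1}U\mathcal T_+ ,$$

which commutes with $h$. Here $\theta_j$ is real, and $U$ is a $j$-independent $SU(1,1)$ transformation of the pairing modes. Both are constructed in Appendix C.

**Theorem 2.** *Put $g^{(m)}(t)=\langle\psi,e^{-ith}S^m\psi\rangle$. For every $M\ge0$ and $\delta,\varepsilon>0$,*

$$g_j(t)=\sum_{m=0}^Mg^{(m)}(t)+O(j^{-1+\varepsilon}),\qquad0\le t\le(M+1-\delta)T.\tag{3}$$

The proof is in Appendix C. The error is much smaller than the scale $j^{-1/2}$ reached between revivals.

### B. Sawtooth law

For $\Sigma<1$, $h_\perp$ has eigenstates $|k\rangle$ with energies $\epsilon_k=(2k+1)\omega_\Sigma$. In this basis $\psi_\perp\propto\sum_k\varrho^k|k\rangle$, where $|\varrho|<1$ and $\varrho=0$ if $\Sigma=\Sigma_i$.

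**Theorem 3.** *Let $\Sigma<1$ and $m\ge0$. Uniformly for $t'=t-mT\in[\delta T,(1-\delta)T]$,*

$$\mathcal L_j(t)=t'^{\,2m}e^{-\kappa t'}\left[c_m|P_m(t)|^2+O(1/t')\right],\qquad P_m(t)=\sum_k|\varrho|^{2k}(U_{kk})^me^{-i\epsilon_kt},\tag{4}$$

*with $c_m>0$. Consequently*

$$-\frac{\ln\mathcal L_j(\tau\ln j/\kappa)}{\ln j}\longrightarrow\tau-\lfloor\tau\rfloor\tag{5}$$

*in measure on bounded intervals of $\tau>0$. If $\Sigma=\Sigma_i$, as in the $\chi$ quench of Ref. [7], the convergence is uniform on compact sets of non-integer $\tau$.*

Equation (4) is proved in Appendix D. To deduce Eq. (5), note that $U_{00}\neq0$, because it is an overlap of Gaussians. Thus $P_m$ is a nonzero analytic periodic function, with finitely many zeros per period. For $\varrho=0$ its modulus is constant.

The limit (5) is independent of $\Lambda$ and of the initial couplings. It jumps at every positive integer $\tau$.

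## V. Critical Exponent, Fisher Zeros and the Order of the Transition

### A. The first transition

Write $\psi_b(u)\propto e^{-wu^2/2}$ and $\vartheta=\arg w$. The identity $m_\chi=2\langle h_b\rangle=-\kappa\tan\vartheta$ gives

$$\cos\vartheta=\frac{\kappa\sqrt{1-\chi_i^2}}{\chi-\chi_i}.$$

With $W$ the Lambert function, define

$$t_j^*=\frac1\kappa W(2\mu\cos\vartheta)=\frac{\ln j-\ln\ln j+O(1)}{\kappa}.\tag{6}$$

**Theorem 4.** *Let $\chi>1$ and $\Sigma\le1$.*

*(a) For each fixed real $s\ne0$,*

$$-\frac{\ln\mathcal L_j(t_j^*+s)}{\ln j}\longrightarrow\min\{1,e^{-\kappa s}\}.\tag{7}$$

*(b) There are real times $t_c=t_j^*+o(1)$ and real phases $\tilde\theta_j$ with the following property. With $\xi_c=\mu e^{-\kappa t_c}$, locally uniformly in $z\in\mathbb C$,*

$$\frac{g_j}{g_\infty}\Big(t_c+\frac z{\kappa\xi_c}\Big)=1+\exp\!\big(i\tilde\theta_j+e^{i\vartheta}z\big)+o(1).\tag{8}$$

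*Proof.* Put $\xi=\mu e^{-\kappa t}$ and

$$\Theta(s_1,s_2)=\langle\psi_\perp,e^{-is_1h_\perp}Ue^{-is_2h_\perp}\psi_\perp\rangle.$$

Insert the Gaussian $\psi_b$ into $g^{(1)}=2e^{i\theta_j}\int\langle\mathcal T_-\psi(s),U\mathcal T_+\psi(s-t)\rangle ds$. The substitution $\sigma=\kappa(2s-t)+\ln|w|$ gives

$$g^{(1)}(t)=e^{i\theta_j+i\vartheta/2}\sqrt{\frac{\xi\cos\vartheta}\pi}\int d\sigma\;e^{-\xi e^{i\vartheta}\cosh\sigma}\,\Theta(s,t-s).\tag{9}$$

The vector $\psi_\perp$ is analytic for $h_\perp$, so $\Theta$ is bounded on a fixed complex strip. Up to a phase, $1/\Theta$ is an entry of a product of $2\times2$ matrices representing $SU(1,1)$. It is therefore a trigonometric polynomial if $\Sigma<1$, and is affine in each variable if $\Sigma=1$.

In both cases $\Theta$ has bounded logarithmic derivatives on a thinner strip. At logarithmic times, $|\ln|\Theta||=O(\ln\ln j)$. The pairing factor of $g_\infty$ has the same two properties.

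For $t=t_j^*+O(1)$ we have $\xi\asymp\ln j$. Laplace's method in Eq. (9) gives

$$g^{(1)}(t)=\sqrt{2\cos\vartheta}\;e^{i\theta_j}\,\Theta\big|_{\sigma=0}\;e^{-\xi e^{i\vartheta}}\,[1+o(1)].\tag{10}$$

This also holds for $\mathrm{Im}\,t=o(1)$. At $t=t_j^*+s$, Eq. (6) gives $2\xi\cos\vartheta=\kappa t_j^*e^{-\kappa s}$. Hence $|g^{(1)}|^2=j^{-e^{-\kappa s}+o(1)}$, while $|g^{(0)}|^2=|g_\infty|^2=j^{-1+o(1)}$. Equation (3) with $M=1$ proves (a).

By continuity, the leading term of Eq. (10) has the same modulus as $g_\infty$ at some $t_c=t_j^*+O(\ln\ln j/\ln j)$. On the scale $t-t_c=z/(\kappa\xi_c)$, only the exponential in Eq. (10) varies. This gives the right side of Eq. (8).

Finally, $g_j-g^{(0)}-g^{(1)}$ is bounded on a fixed strip (Appendix A). It is $O(j^{-3/4})$ on the nearby real axis. By the two-constants theorem it is at most $j^{-3/4+o(1)}$ for $\mathrm{Im}\,t=o(1)$, which is $o(|g_\infty|)$. ∎

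The slope of the limit (7) jumps from $0$ to $-\kappa$. **The transition is first order, with $\alpha=1$.** Equation (7) also shows that the time window of Theorem 1 is sharp for these couplings.

By Rouché's theorem, the Fisher zeros near $t_c$ are simple and lie at

$$t=t_c+\frac{ie^{-i\vartheta}\,[(2l+1)\pi-\tilde\theta_j+o(1)]}{\kappa\xi_c},\qquad l\in\mathbb Z\ \text{fixed}.$$

They cross the real axis at the angle $\pi/2-\vartheta$. Their spacing is asymptotic to $4\pi\cos\vartheta/(\kappa\ln j)$.

### B. Comparison with the reported exponents

Theorem 4 covers the final couplings from which $\alpha_\chi$ and $\alpha_\Sigma$ were extracted in Ref. [7]. The first transition has the same order and exponent in both cases.

For $j=150$ and $\chi=1.259$, Eq. (6) evaluates to $t_j^*\approx6.3$, against the reported cusp at $6.16$. The reported $j=300$ cusps, at $16.06$ and $12.52$, lie near the second return, since $T\approx7.5$ and $6.5$ respectively. Our theorems are asymptotic and give no error bars at these sizes.

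An isolated zero at $t_0+i\eta$ contributes $\ln[1+(t-t_0)^2/\eta^2]$ to $\ln\mathcal L_j(t)-\ln\mathcal L_j(t_0)$. The log–log slope of this function takes every value between $2$ and $0$ as the fitting window moves. All twelve exponents tabulated in Ref. [7] lie in this range, which suggests that they are window-dependent slopes.

## VI. Conclusion

Quenches from the symmetric phase of the extended Agassi model have no DQPT in the intensive return rate. For $\chi>1$ and $\Sigma<1$ they have a sequence of transitions at logarithmic times, governed by the sawtooth (5). The first is a first-order kink with an explicit critical time and an explicit chain of Fisher zeros, and it persists at $\Sigma=1$.

Some cases remain open. For $\Sigma>1$, which includes the $\Lambda$ quench of Ref. [7], we have proved only Theorem 1. We have not proved the full sawtooth at $\Sigma=1$, nor resolved the fine structure of the later jumps.

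## Appendix A: The initial state

Each pair of orbitals $\pm m$ carries five seniority-zero states. The representation therefore embeds in the space of $j$ bosons $a,b,c,p,q$, with

$$J^+=\sqrt2(b^\dagger a+c^\dagger b),\quad A_1^\dagger=p^\dagger a+c^\dagger q,\quad A_{-1}^\dagger=a^\dagger q+p^\dagger c,\quad A_0^\dagger=\sqrt2(b^\dagger q-p^\dagger b).$$

Let $\mathcal N$ count the $b,c,p,q$ bosons, so that $n=\mathcal N+c^\dagger c$. The state $\Omega$ is $\mathcal N=0$, and half filling means $p^\dagger p=q^\dagger q$. Replacing $a$ by $\sqrt{j-\mathcal N}$ and expanding gives $H=h+2c^\dagger c+O(j^{-1/2})$ on vectors with bounded moments of $\mathcal N$.

**Coercivity.** The $\mathfrak{so}(5)$ Casimir is at most $j(j+3)$. At half filling this gives

$$J_x^2+A^\dagger A+A_0^\dagger A_0\le j(j+3)-(j-n)^2.$$

Also $A_0^\dagger A_0\le n(n+1)$, because $A_0$ lowers the spin of the triplet $(p,b,q)$. With $m_0=\max(\Sigma_i,\chi_i,\Lambda_i)<1$, the initial Hamiltonian therefore obeys

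$$H_i\ge n-m_0\frac{(2j+1)n+3j}{2j-1}\ge(1-m_0)n-C.$$

**Localization.** The Hamiltonian changes $n$ by $0$ or $\pm2$, and its blocks have norm $O(n+1)$. Let $\Psi$ be a normalized eigenvector with bounded eigenvalue $E$, and put $\Psi_\nu=e^{\nu n}\Psi$. The identity $\mathrm{Re}\langle e^{2\nu n}\Psi,(H_i-E)\Psi\rangle=0$ gives

$$\langle\Psi_\nu,(H_i-E)\Psi_\nu\rangle\le C\nu^2\langle\Psi_\nu,(n+1)\Psi_\nu\rangle.$$

For small $\nu$, coercivity yields $\langle\Psi_\nu,(n-n_0)\Psi_\nu\rangle\le0$ for a constant $n_0$. Hence $\|\Psi_\nu\|\le C$.

**Convergence.** Such eigenvectors are thus precompact, and their limits are eigenvectors of the initial quadratic Hamiltonian. That operator has the unique gapped ground state $\psi$, which is a quasimode of $H_i$ with error $O(j^{-1/2})$. So the ground state of $H_i$ is unique, uniformly gapped, and equal to $\psi+O(j^{-1/2})$.

This ground state overlaps $\Omega$, and $H_i$ commutes with the Casimir. It therefore lies in the seniority-zero representation and is $\psi_j$. By interpolation, $\psi_j-\psi=O(j^{-1/4})$ in every norm $\|(\mathcal N+1)^k\,\cdot\,\|$.

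Localization also gives $\|H^k\psi_j\|\le C^kk!$, so $g_j$ is bounded on a $j$-independent strip. The same holds for each $g^{(m)}$, since $\psi$ is analytic for $h$.

## Appendix B: Proof of Theorem 1

Work in the four-mode Fock space, extend $H$ by zero to $\mathcal N>j$, and put $\|\Phi\|_k=\|(\mathcal N+1)^k\Phi\|$. Fix a large $K$. Call $R$ a *remainder* if, for some $K'\ge K$,

$$\|R\Phi\|\le Cj^2\big(j^{-K}\|\Phi\|_K+j^{-K'}\|\Phi\|_{K'}\big).$$

Taylor expansion gives $H=\sum_{d=2}^{2K}j^{1-d/2}H_d$ plus a remainder. Each $H_d$ is a Hermitian polynomial of degree at most $d$.

**Normal form.** Split $H_2=D+h_0$, where $D$ is the sum of the unstable oscillators. On polynomials, $\mathrm{ad}_D$ is diagonalizable with imaginary spectrum. The map $\mathrm{ad}_{h_0}$ commutes with it and has real spectrum. Thus $\mathrm{ad}_{H_2}$ is invertible on the nonzero eigenspaces of $\mathrm{ad}_D$.

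For $d=3,\dots,2K$ in turn, choose a Hermitian polynomial $f_d$ such that $i[H_2,f_d]$ cancels the component of the current order-$d$ term in those eigenspaces. Conjugate by $e^{iF}$, where $F$ is $j^{1-d/2}f_d$ truncated to $\mathcal N\le j$. Three facts justify each step.

- $F$ changes $\mathcal N$ by a bounded amount and has size $O(\mathcal N+1)$. By Gronwall's inequality, $e^{isF}$ is uniformly bounded in each $\|\cdot\|_k$ for $|s|\le1$. Conjugation therefore preserves remainders.
- Dropping the truncation inside a commutator costs a remainder.
- Commuting terms of orders $d$ and $d'$ gives order $d+d'-2$, so finitely many commutators suffice.

We obtain a unitary $\mathcal W$ with

$$\mathcal W^\dagger H\mathcal W=D+h_0+Z+R,\qquad[D,Z]=0.$$

Here $R$ is a remainder and $Z$ is a polynomial with coefficients $O(j^{-1/2})$. Moreover $\mathcal W^\dagger\psi_j=\psi+O(j^{-1/4})$ in every weighted norm.

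**Propagation.** Let $\Phi(t)$ be the Dyson series for $h_0+Z$ applied to $\mathcal W^\dagger\psi_j$, truncated at high order. Under $e^{-ith_0}$, weighted norms grow at most polynomially in $t$. For $|t|=O(\ln j)$ we therefore have

$$\Phi(t)=e^{-ith_0}\psi+O(j^{-1/4}\ln^Cj)$$

in each weighted norm. The residual in the Schrödinger equation is an arbitrarily high power of $1/j$.

Next, $\|e^{-itD}\Phi\|_k\le Ce^{2k\kappa_*|t|}\|\Phi\|_k$. For $|t|\le(1-\varepsilon)\ln j/(2\kappa_*)$, this gives $\|Re^{-itD}\Phi(t)\|=O(j^{2-\varepsilon K}\ln^Cj)$. By Duhamel's formula, $e^{-itH}\psi_j=\mathcal We^{-itD}\Phi(t)$ up to any prescribed power of $1/j$.

Split the evolution into two halves. For $|t|\le(1-\varepsilon)\ln j/\kappa_*$, and to the same accuracy,

$$g_j(t)=\langle\Phi(-t/2),e^{-itD}\Phi(t/2)\rangle .$$

**Dispersion.** The operator $e^{-itD}$ is a dilation in the unstable coordinates. Put $\bar\kappa=\kappa_\chi/2+\kappa_\Sigma$. An $L^1$–$L^\infty$ bound in those coordinates gives

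$$|\langle\Phi,e^{-itD}\Phi'\rangle|\le Ce^{-\bar\kappa|t|}\|\Phi\|_k\|\Phi'\|_k$$

for a fixed $k$. Hence $e^{\bar\kappa t}(g_j-g_\infty)=O(j^{-1/4}\ln^Cj)$ on the real interval.

By Appendix A, this function is $O(j^C)$ on a fixed strip around the interval. The two-constants theorem makes it $O(j^{-0.22})$ on a thinner strip around a slightly shorter interval. There Eq. (2) gives $|e^{\bar\kappa t}g_\infty|\ge c(1+|t|)^{-3/2}$. Since $\varepsilon$ is arbitrary, the theorem follows. If $\kappa_*=0$, the same proof applies with $D=0$. ∎

## Appendix C: Proof of Theorem 2

We now use only the modes $b,p,q$, with number operator $n$ and norms $\|\Phi\|_k=\|(n+1)^k\Phi\|$. A *Schwartz* vector has all these norms finite. The symbol $\lesssim$ allows a factor $C_\varepsilon j^\varepsilon$ times a weighted norm of the data. *Negligible* means $O(j^{-K})$ for every $K$.

### 1. Boson map

Let $\iota$ send a monomial in $b^\dagger,p^\dagger,q^\dagger$ on the vacuum to the same monomial in $J^+/\sqrt{2j}$, $A_1^\dagger/\sqrt j$, $A_{-1}/\sqrt j$ on $\Omega$. These three operators commute.

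The commutation relations show that $\iota$ intertwines the generators with polynomials. With $Q=b^2/2+pq$, these are $J^0\mapsto n-j$, $A_0^\dagger\mapsto\sqrt2(b^\dagger q-p^\dagger b)$, $A_0\mapsto\sqrt2(q^\dagger b-b^\dagger p)$, and

$$\frac{J^-}{\sqrt{2j}}\mapsto b+\frac{b^\dagger Q-nb}j,\quad\frac{A_1}{\sqrt j}\mapsto p+\frac{q^\dagger Q-np}j,\quad\frac{A_{-1}^\dagger}{\sqrt j}\mapsto q+\frac{p^\dagger Q-nq}j.$$

Let $\mathcal G_n$ be the restriction of $\iota^\dagger\iota$ to level $n$. These formulas give

$$\mathcal G_n=\frac1n\sum_{e=b,p,q}e^\dagger\,\mathcal G_{n-1}\big[e+O(n^{3/2}/j)\big].$$

By induction, $\|\mathcal G_n-1\|\le Cn^2/j$ for $n\le\sqrt j$. Henceforth $\iota$ includes the projection onto $n\le\sqrt j$. This changes the intertwining relations only negligibly on Schwartz vectors.

Under this map, $H$ becomes $h$ plus $j^{-1}$ times a polynomial with bounded coefficients. Thus, for a fixed $k$,

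$$\|(e^{-itH}\iota-\iota e^{-ith})\Phi\|\le Cj^{-1}e^{C|t|}\|\Phi\|_k.\tag{C1}$$

The gap from Appendix A gives $\psi_j=\iota\psi+O(1/j)$.

If a rotation $R$ tilts the $z$ axis by an angle $d$, then

$$RnR^\dagger=j(1-\cos d)+n\cos d+J_\perp\sin d,$$

where $J_\perp$ is a transverse spin component of size $O(\sqrt{j(n+1)})$. Solve this for $j(1-\cos d)$ and insert it $k$ times into an overlap. The result is

$$|\langle\iota\Phi,R\iota\Phi'\rangle|\le C_k(1+\sqrt j\,d)^{-k}\|\Phi\|_k\|\Phi'\|_k.\tag{C2}$$

### 2. Moving frame

On the sphere $\mathbf J/j$, let $z$ be the height and $\phi_s$ the azimuth in the $(J_x,-J_y)$ plane. The classical energy is $z-\frac\chi2(1-z^2)\cos2\phi_s$. Its homoclinic orbit is

$$1+z=\frac{2\kappa^2}{\chi(\chi+\cosh2\kappa s)},\qquad\cos2\phi_s=\frac2{\chi(1-z)},$$

with $\phi_s$ decreasing from $\phi$ to $-\phi$. Its distance from the south pole is asymptotic to $r_0e^{-\kappa|s|}$, where $r_0^2=8\kappa^2/\chi$. Note that $\mu=jr_0^2\sin2\phi$.

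Let $R(s)$ rotate the pole to the orbit point, and the $x$ direction to the direction of motion. Its scalar phase can be chosen so that

$$G:=iR^\dagger R'=-\beta J_y+\gamma n\ \longmapsto\ \sqrt j\,\beta y+j^{-1/2}\beta C_3+\gamma n.$$

Here $\beta\asymp e^{-\kappa|s|}$ is the speed and $C_3$ is a fixed cubic polynomial. The end frames are $R(-\infty)=e^{i\phi n}$ and, up to a phase, $R(+\infty)=e^{i(\pi-\phi)n}$.

In $R^\dagger HR-G$, the terms of order $j$ cancel because the orbit has the energy of the pole. Those of order $\sqrt j$ cancel by the equation of motion. Particle conservation excludes terms odd in $(p,q)$. Therefore

$$R^\dagger HR-G\ \longmapsto\ K_b+K_\perp+j^{-1/2}K_1+j^{-1}K_2.$$

The operators $K_b$ and $K_\perp$ are Hermitian quadratic forms in $b$ and in $(p,q)$. We include the real constant in $K_\perp$. The polynomial $K_1$ is odd in $b$, and $K_2$ has bounded coefficients.

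Near each end, the orbit is an odd analytic function of $e^{-\kappa|s|}$. Since $H$ commutes with rotation by $\pi$ about the $z$ axis, coefficients of terms even in $b$ are even in this variable, and those of odd terms are odd. Hence $\gamma=O(\beta^2)$ and $K_1=O(\beta)$. Likewise, $K_b$ and $K_\perp$ differ by $O(\beta^2)$ from the end-rotated $h_b$ and $h_\perp$. These bounds also hold for $s$-derivatives.

The form $K_b$ generates the linearized motion in the moving frame. The velocity $(x,y)=(\beta,0)$ solves that motion, which forces

$$K_b=\frac{\beta'}{2\beta}(xy+yx)+C(s)y^2,\qquad C(s)=1+O(\beta^2).$$

Let $n_\perp=p^\dagger p+q^\dagger q$. Solve $i\mathcal U'=K_\perp\mathcal U$ with $e^{ish_\perp}e^{i\phi n_\perp}\mathcal U(s)\to1$ as $s\to-\infty$, and define

$$U=\lim_{s\to+\infty}e^{ish_\perp}e^{i(\pi-\phi)n_\perp}\,\mathcal U(s).$$

Because $\Sigma\le1$, the evolution $e^{ish_\perp}$ grows at most polynomially in weighted norms. Both limits therefore converge on Schwartz vectors, at the rate $\beta^2|s|^C$. The scalar phase of $U$ will be absorbed in $\theta_j$.

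### 3. Packets on the orbit

For a Schwartz-valued $F$ supported in an $s$-interval of length two, put

$$\mathcal JF=j^{1/4}\int\beta(s)^{1/2}R(s)\,\iota F(s)\,ds.$$

On such an interval, the distance between orbit points is at least $c\beta|s-s'|$. Equation (C2) then gives $\|\mathcal JF\|\le C\sup_s\|F(s)\|_2$.

Integrating the derivative of $\beta^{1/2}R\iota F$ gives

$$\mathcal J(GF)=-i\,\mathcal J\big[(\partial_s+\beta'/2\beta)F\big].\tag{C3}$$

Apply this to $F/(\sqrt j\beta)$. It expresses $\mathcal J(yF)$ as $\mathcal J$ of a differential operator applied to $F$, with a gain of $(\sqrt j\beta)^{-1}$. In the $y$-representation this has two consequences.

1. An integrand that is odd in $y$ gains one factor $(\sqrt j\beta)^{-1}$.
2. An integrand that vanishes near $y=0$ gains arbitrarily many such factors, since differential operators preserve its support.

### 4. One passage

**Lemma.** *Let $f$ be even and Schwartz, with $u$-support in $e^{-\kappa}\le|u|\le e^\kappa$. Put $f'=e^{-iTh}Sf$. Then $f'$ has $v$-support in the same set, $\|f'\|_k\lesssim1$, and*

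$$\|e^{-iTH}\iota f-\iota f'\|\lesssim j^{-1},\qquad|\langle\iota\psi,e^{-itH}\iota f\rangle-\langle\psi,e^{-ith}(1+S)f\rangle|\lesssim j^{-1}\quad(0\le t\le T).$$

*Proof.* The properties of $f'$ follow from the definition of $S$. By parity, it suffices to follow the branch $u>0$. Fix a small $\delta>0$. On $[0,\delta T]$ and $[T-\delta T,T]$ we use Eq. (C1), at a cost $j^{-1+C\delta}$.

For the times in between, take an even cutoff $\eta(y)$ equal to $1$ near $0$, and set

$$F(s,t)=\rho_s\otimes\mathcal U(s)(\mathcal T_+f)(s-t),\qquad\rho_s(y)=\frac{\eta(y)}{\sqrt{2\pi}}e^{i\ell(s)y^2},\qquad\ell(s)=-\beta(s)^2\!\int_0^s\frac{C(s')}{\beta(s')^2}ds'.$$

The support is $|s-t+T/2|\le1$, where $\sqrt j\beta\ge cj^\delta$. The weighted norms of $F$ and of its derivatives are bounded by powers of $\ln j$. The function $\ell$ is bounded, and tends to $\pm1/(2\kappa)$ as $s\to\mp\infty$ at the rate $\beta^2|s|$.

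*Residual.* By Eq. (C3),

$$(i\partial_t-H)\mathcal JF=\mathcal J\Big[\Big(i\partial_t+i\partial_s+\frac{i\beta'}{2\beta}-K_b-K_\perp-j^{-1/2}K_1-j^{-1}K_2\Big)F\Big].$$

The definition of $\mathcal U$ removes $K_\perp$. With $x=i\partial_y$, the equation $\ell'=2\ell\beta'/\beta-C$ cancels all remaining order-one terms except one containing $\eta'(y)$. That term is negligible by rule 2.

The term $j^{-1/2}K_1F$ is odd in $y$, so rule 1 makes it $\lesssim j^{-1/2}\beta(\sqrt j\beta)^{-1}=j^{-1}$. The $K_2$ term is also $\lesssim j^{-1}$. Thus $\mathcal JF$ solves the Schrödinger equation with residual $\lesssim j^{-1}$.

*Matching.* At $t=\delta T$ we have $\beta\asymp j^{-1/2+\delta}$. Put $X(s)=\sqrt j\,r_0e^{\kappa s}$. The coefficients of $G-X'y$ are $O(\sqrt j\beta^3+j^{-1/2}\beta+\beta^2)$. By Duhamel's formula, we may replace $R(s)\iota$ by $\iota e^{i\phi n}e^{-iX(s)y}$, at a cost $j^{-1+C\delta}$. At the same cost, replace $\beta$, $\ell$ and $\mathcal U$ by their asymptotic forms.

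The end rotation maps $\sqrt{\sin2\phi}\,(x+y/\kappa)$ to $u$, and $y/\sqrt{\sin2\phi}$ to $v$. The profile with $\ell=1/(2\kappa)$ thus has a $v$-wave function that is constant near $v=0$. The displacement moves $u$ by $\sqrt{\sin2\phi}\,X(s)=\sqrt\mu\,e^{\kappa s}$.

Up to a constant phase, the superposition is therefore the convolution in $u$ of $e^{-ith}f$ with a Schwartz kernel whose Fourier transform equals $1$ near $0$. Since $e^{-ith}f$ varies on the scale $j^\delta$, the convolution changes it only negligibly.

At $t=T-\delta T$ the same argument applies with $u$ and $v$ exchanged. Now $\sqrt{\sin2\phi}\,(x-y/\kappa)$ maps to $v$, and $\ell\to-1/(2\kappa)$. The packet sits at $v=-\sqrt\mu\,e^{-\kappa s}$ and has acquired the factor $U$. Collecting all scalar phases in $\theta_j$, we obtain $\iota e^{-ith}Sf$. Since $\delta$ is arbitrary, the norm estimate follows.

*Overlaps.* In the middle stage, $\langle\iota\psi,\mathcal JF\rangle$ is negligible by Eq. (C2). The term $\langle\psi,e^{-ith}f\rangle$ is negligible for $t\ge\delta T$, because its vector has support in $|u|\ge cj^\delta$. Similarly, $\langle\psi,e^{-ith}Sf\rangle$ is negligible for $t\le T-\delta T$. This proves the second estimate. ∎

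### 5. Iteration

Take $\eta_0\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\eta_0(\cdot-l)=1$. For an even Schwartz vector $\Phi$, put

$$\Phi_l=\eta_0(\kappa^{-1}\ln|u|-l)\,\Phi,\qquad f_l=e^{ilh}\Phi_l,\qquad r_k=e^{-ikh}\sum_{l<-k}\Phi_l .$$

Each $f_l$ satisfies the hypothesis of the lemma. Its weighted norms are $O(|l|^Ce^{-\kappa|l|/2})$ as $l\to-\infty$, and decay faster than any exponential as $l\to+\infty$. The weighted norms of $r_k$ are $O((1+k)^Ce^{-\kappa k/2})$. In particular, pieces with $l>\delta T/2$ are negligible.

*No early arrival.* For $m\ge1$ and real $t\le(m-\delta)T$, the overlap $\langle\psi,e^{-ith}S^m\Phi\rangle$ is negligible. Indeed, its pieces are

$$\langle\psi,e^{-i(t+l-T)h}S^{m-1}f_l'\rangle,\qquad t+l-T\le(m-1-\delta/2)T.$$

For $m=1$ the vector has support in $|v|\ge cj^{\delta/2}$, where $\psi$ is negligible. Larger $m$ follow by induction.

*Renewal.* We have $e^{-ih}r_k=r_{k+1}+f_{-k-1}$. Apply Eq. (C1) to each such unit step, and to each $f_l$ with $l\ge0$ over the time $l$. The errors are summable. With $k=\lfloor t\rfloor$, this gives

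$$e^{-itH}\iota\Phi=\sum_{l\ge-k}e^{-i(t+l)H}\iota f_l+\iota e^{-i(t-k)h}r_k+O(1/j).$$

The corresponding identity for $h$ is exact. Define

$$\Delta_M(t,\Phi)=\langle\iota\psi,e^{-itH}\iota\Phi\rangle-\sum_{m=0}^M\langle\psi,e^{-ith}S^m\Phi\rangle.$$

We show by induction on $M$, for all $\delta>0$, that $|\Delta_M|\lesssim j^{-1}$ for $0\le t\le(M+1-\delta)T$.

The $r_k$ term contributes $\lesssim j^{-1}$, by near-isometry of $\iota$ and no early arrival. It remains to bound $\Delta_M(t+l,f_l)$ for $-k\le l\le\delta T/2$.

If $t+l\le T$, the lemma and no early arrival give the bound. This covers $M=0$. If $t+l>T$, the $m=0$ term is negligible, and the lemma reduces the quantity to $\Delta_{M-1}(t+l-T,f_l')$. Since $t+l-T\le(M-\delta/2)T$, the induction hypothesis applies.

Taking $\Phi=\psi$ proves Theorem 2. ∎

## Appendix D: Proof of Equation (4)

For $m=0$, the required asymptotics of $g^{(0)}$ follow from Eq. (2). For $m\ge1$, Fourier transform in $s$, with conjugate variable $E$, and put

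$$\zeta=\tfrac14-\frac{i(E-h_\perp)}{2\kappa},\qquad V=e^{-iTh_\perp}.$$

The Mellin transform of the cosine transform shows that $\mathcal T_+\mathcal T_-^{-1}$ becomes multiplication by

$$e^{iET}\,V\mathcal M,\qquad\mathcal M=2^{2\zeta-1/2}\,\frac{\Gamma(\zeta)}{\Gamma(\frac12-\zeta)}.$$

Transforming the Gaussian $\psi_b$ as well gives $g^{(m)}(t)=c\,e^{im\theta_j}\int e^{-iEt'}B(E)\,dE$. Here $c\neq0$ is independent of $j$, and

$$B(E)=\langle\psi_\perp|\,(2\bar w)^\zeta\Gamma(\zeta)\,V^{1/2}U\,(V\mathcal MU)^{m-1}\,V^{1/2}\,(2/w)^\zeta\Gamma(\zeta)\,|\psi_\perp\rangle .$$

In the strip $-\kappa\le\mathrm{Im}\,E\le0$, the only poles are at $E=\epsilon_k-i\kappa/2$. Away from them, Stirling's formula bounds $\mathcal M$ polynomially. The two end factors decay exponentially in $|E-h_\perp|$, because $|\vartheta|<\pi/2$.

The coefficients of $\psi_\perp$ decay geometrically, and $U$ and $V$ are bounded in weighted norms. So $B$ decays faster than any power of $\mathrm{Re}\,E$, uniformly in $j$, and so do its Laurent coefficients at the poles. We may shift the contour to $\mathrm{Im}\,E=-\kappa$, where the integral is $O(e^{-\kappa t'})$.

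There are $m+1$ factors $\Gamma(\zeta)$. At the $k$th pole, each has a simple pole whose residue is proportional to $|k\rangle\langle k|$. The top Laurent coefficient is therefore a nonzero $k$-independent constant times $|\varrho|^{2k}(U_{kk})^me^{-imT\epsilon_k}$. Summing the residues gives, for $t'\ge1$,

$$g^{(m)}(t)=e^{im\theta_j}\,t'^{\,m}e^{-\kappa t'/2}\left[C_mP_m(t)+O(1/t')\right],\qquad C_m\ne0.$$

By the same formula, the earlier terms in Eq. (3) are smaller by $j^{-1/2}$, up to logarithms. The error $O(j^{-1+\varepsilon})$ is also smaller, because $e^{-\kappa t'/2}\ge cj^{-1/2}$. Theorem 2 with $M=m$ now gives Eq. (4). ∎
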